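\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\<{\langle}
\def\>{\rangle}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\D{{\mathbb D}}

\begin{document}

\title{A short proof of the regularity of Wiener functionals\\
under a first order H\"{o}rmander type condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\parindent 0pt
\parskip 4pt

\textbf{Abstract.}
Bally and Caramellino proved that a Wiener functional has a regular local
density when its Malliavin derivatives and their first brackets span the
space, in an asymptotic sense. We give a short proof of their theorem. Two
applications of the Gaussian Poincar\'e inequality and one pathwise estimate
show that the functional is locally non degenerate in the classical sense.
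The argument uses three Malliavin derivatives instead of five, and for a $k$
times differentiable functional it gives a density in $W^{k-1,p}$ instead of
$W^{k-5,p}$. The order $k-1$ is optimal.

\medskip

\textbf{Keywords}: Malliavin calculus; H\"ormander condition; Gaussian
Poincar\'e inequality; local densities.

\medskip

\textbf{2020 MSC}: 60H07, 60H30.

\section{Introduction}

For a diffusion process, H\"ormander's condition is expressed through the Lie
brackets of the coefficients. A general functional $F$ of a Brownian motion
$W=(W^1,\ldots,W^d)$ has no coefficients, but Bally and Caramellino \cite{BC}
found a substitute for the condition of order one. Informally, they fix a time
$T$ and ask that the vectors
\begin{equation}\label{intro}
D^i_TF\qquad\mbox{and}\qquad D^i_TD^j_TF-D^j_TD^i_TF,\qquad i,j=1,\ldots,d,
\end{equation}
span $\R^n$, uniformly on the event $\{|F-y|\le r\}$. The commutator stands
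for the jump of the second derivative across the diagonal, and both quantities
are given a meaning by approximation on $[T-\delta,T]$ as $\delta\to0$. Their
theorem says that the law of $F$ then has a regular density near $y$. Our
purpose is to give a simpler proof of this theorem.

The proof in \cite{BC} expands $F$ by the Clark--Ocone formula and
differentiates the resulting iterated integrals. The Malliavin covariance
matrix is estimated on an event depending on $\delta$, by means of the Laplace
transform of the variance of the Brownian path \cite{DY}. A smooth
localization on this event gives integration by parts formulas whose weights
explode as $\delta\to0$. Finally the explosion is balanced against a total
variation error by an interpolation criterion \cite{BCint}, which itself rests
on estimates for Hermite expansions.

We show that the hypotheses imply the classical local non degeneracy condition
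\begin{equation}\label{intro2}
\E\big(1_{\{|F-y|\le r\}}(\det\sigma_F)^{-p}\big)<\infty
\qquad\mbox{for every }p\ge1,
\end{equation}
where $\sigma_F$ is the Malliavin covariance matrix. The parameter $\delta$
thus disappears before any integration by parts is done, and neither the
$\delta$-dependent localization nor the interpolation criterion is needed. The
proof of \eqref{intro2} also dispenses with the iterated integrals and the
Laplace transform. We expand $DF$ rather than $F$, so that the principal term
is affine in $W$ and the Poincar\'e inequality controls the remainder. The
principal term is then bounded from below path by path, in all directions at
once.

The result is Theorem \ref{main}, which is stated and proved in Section
\ref{sect-main}. The example in Section \ref{sect-ex} shows that the order of
regularity is optimal. Two elementary Gaussian lemmas are proved in Appendices
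\ref{app-var} and \ref{app-poinc}. We use no result of \cite{BC} or
\cite{BCint}.

Let us indicate the origin of the ingredients. The principal term of our
expansion is, up to the order of the indices, the derivative of the one in
\cite{BC}. The idea that the brackets act through the variance of the Brownian
path also comes from that paper. (Under the stronger of the two regularity
assumptions in \cite{BC}, one could derive \eqref{intro2} from the estimates
proved there, although this is not done.) Pathwise lower bounds which allow
non adapted coefficients are familiar from Hairer and Mattingly \cite{HM} and
Hairer and Pillai \cite{HP}. In Appendix \ref{app-var} we bound a least
singular value by distances to subspaces, as in Rudelson and Vershynin
\cite{RV}, and Appendix \ref{app-poinc} reproduces an argument of Maurey and
Pisier \cite{P}. The passage from \eqref{intro2} to the density is classical:
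see Florit and Nualart \cite{FN} for local criteria, and Shigekawa \cite{S},
Bogachev \cite{Bo} or Bally and Caramellino \cite{BCriesz} for Sobolev
regularity. We include a proof of the version that we need. Bracket conditions
have since been studied for delayed and path dependent equations
\cite{CE,ORS}, but for general functionals we know of no proof other than the
one in \cite{BC}.

\section{Non degeneracy and regularity of the local density}\label{sect-main}

Our reference for Malliavin calculus is Nualart \cite{N}. Let $W$ be a $d$
dimensional Brownian motion with filtration $(\mathcal F_t)$, and let $T_0>0$.
We write $\D^{k,p}$ for the Malliavin Sobolev spaces on $[0,T_0]$ and
$\D^{k,\infty}=\cap_{p\ge1}\D^{k,p}$. For $q\ge2$, the space $\D^{k,\infty,q}$
consists of those $G\in\D^{k,\infty}$ such that, for $3\le m\le k$, the norm
of $D^mG$ in $L^q([0,T_0]^m)$ has finite moments of all orders; here $D^mG$ is
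the kernel of the derivative of order $m$. We put
$\D^{k,\infty,\infty}=\cap_{q\ge2}\D^{k,\infty,q}$. These are the spaces used
in \cite{BC}.

Hilbert norms are denoted by $|\cdot|$, tensor products carry the
Hilbert--Schmidt norm, and $\|G\|_p=\E(|G|^p)^{1/p}$. The open ball with
center $y$ and radius $r$ is $B_r(y)$. We write $D^j_s$ for the derivative
with respect to $W^j$ at time $s$. The Malliavin covariance matrix of
$F=(F^1,\ldots,F^n)$ is the symmetric matrix given by
\[
\<\sigma_F\xi,\xi\>=\sum_{j=1}^d\int_0^{T_0}\<D^j_sF,\xi\>^2ds,
\qquad\xi\in\R^n.
\]

For $0<\delta<T\le T_0$ we set $I=[T-\delta,T]$, and $\E_{T,\delta}$ is the
conditional expectation given the increments of $W$ outside $I$, that is,
given
\[
\mathcal F^T_{T-\delta}=\mathcal F_{T-\delta}\vee\sigma(W_u-W_T,\ u\ge T).
\]
Let $a_i=a_i(T,\delta)$ and $a_{i,j}=a_{i,j}(T,\delta)$, $i,j=1,\ldots,d$, be
$\mathcal F^T_{T-\delta}$ measurable random vectors in $\R^n$. We associate
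with them
\begin{gather*}
[a]_{i,j}=a_{i,j}-a_{j,i},\qquad
\overline a=\Big(\sum_i|a_i|^2+\sum_{i,j}|a_{i,j}|^2\Big)^{1/2},\\
\lambda(T,\delta)=\inf_{|\xi|=1}\Big(\sum_i\<a_i,\xi\>^2
+\sum_{i,j}\<[a]_{i,j},\xi\>^2\Big).
\end{gather*}
The vectors $a_i$ and $[a]_{i,j}$ play the role of those in \eqref{intro}. We
prove the following.

\begin{theorem}\label{main}
Let $F=(F^1,\ldots,F^n)$ be $\mathcal F_{T_0}$ measurable, with components in
$\D^{3,\infty,q}$ for some $q>6$. Let $y\in\R^n$, $r>0$ and
$\Gamma=\{|F-y|\le r\}$. Assume that there are $\alpha,\lambda_*>0$,
$\gamma\in[0,\frac12)$, $T\in(0,T_0]$ and vectors
$a_i(T,\delta),a_{i,j}(T,\delta)$ as above such that, for all $i,j$ and all
$p\ge1$, as $\delta\to0$,
\begin{equation}\label{H}
\begin{split}
i)&\quad\E\Big(\Big(\int_I|\E_{T,\delta}(D^i_sF)-a_i|^2ds\Big)^p\Big)
=O(\delta^{2p(1+\alpha)}),\\
&\quad\int_I\int_{T-\delta}^s
\E\big(|\E_{T,\delta}(D^j_uD^i_sF)-a_{i,j}|^{2p}\big)\,du\,ds
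=O(\delta^{2+\alpha p}),\\
ii)&\quad\|\overline a\|_p=O(\delta^{-\gamma}),\\
iii)&\quad\P\big(\Gamma\cap\{\lambda(T,\delta)<\lambda_*\}\big)=O(\delta^p).
\end{split}
\end{equation}

\textbf{A.} Then $\det\sigma_F>0$ a.s.\ on $\Gamma$, and
$\E(1_\Gamma(\det\sigma_F)^{-p})<\infty$ for every $p\ge1$.

\textbf{B.} The law of $F$ has a density $p_F$ on $B_r(y)$. If $k\ge3$ and the
components of $F$ belong to $\D^{k,\infty}$, then
\[
p_F\in\cap_{p\ge1}W^{k-1,p}(B_\rho(y))\qquad\mbox{for every }\rho<r.
\]
\end{theorem}

\begin{remark}\label{rem-BC}
This contains Theorem 2.1 of \cite{BC}. Conditions $i)$--$iii)$ are the
hypotheses of that theorem; in $i)$ we have written out the two terms of the
condition $\limsup_{\delta\to0}\varepsilon_{\alpha,p,T,\delta}(a,F)<\infty$
used there. Its first conclusion is absolute continuity on $B_{r/2}(y)$ when
the components of $F$ lie in $\cup_{q>6}\D^{5,\infty,q}$. Its second
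conclusion is $p_F\in\cap_{p\ge1}W^{k-5,p}(B_{r/2}(y))$ when they lie in
$\D^{k,\infty,\infty}$, $k\ge5$. In both cases the components belong to
$\D^{3,\infty,q}$ for a common $q>6$, so both conclusions follow from part
\textbf{B} with $\rho=r/2$.
\end{remark}

\subsection{An outline of the proof of Theorem \ref{main}}

The proof compares two sizes in $L^2(I)$. On $I$ we write $DF=M+R$, where $M$
is affine in the Brownian increments. Since $W$ oscillates by $\delta^{1/2}$
on an interval of length $\delta$, the bracket condition forces $M$ to have
size at least of order $\delta$ in every direction. The remainder $R$ has size
$\delta^{1+\eta}$, with
\begin{equation}\label{eta}
\eta=\min\Big\{\frac\alpha2,\ \frac12-\frac3q,\ \frac12-\gamma\Big\}>0.
\end{equation}
So, on $\Gamma$, the smallest eigenvalue of $\sigma_F$ is very unlikely to be
as small as $\delta^4$. This eigenvalue does not depend on $\delta$, and
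letting $\delta$ vary we obtain its negative moments.

\subsection{A preliminary estimate}

Let $H=L^2(I;\R^d)$, and let $\nabla^mF\in H^{\otimes m}\otimes\R^n$ be the
restriction to $I^m$ of the derivative of order $m$ of $F$. For $s\in I$ and
$j=1,\ldots,d$ we define
\begin{equation}\label{M}
M^j_s=a_j+\sum_{i=1}^d\Big(a_{j,i}(W^i_s-W^i_{T-\delta})
+a_{i,j}(W^i_T-W^i_s)\Big),
\end{equation}
and we set $R=\nabla F-M$. Both $M$ and $R$ take values in $H\otimes\R^n$.

\begin{lemma}\label{remainder}
Under the hypotheses of Theorem \ref{main}, $\|R\|_p=O(\delta^{1+\eta})$ for
every $p\ge2$.
\end{lemma}

\textbf{Proof.}
The increments of $W$ inside $I$ are independent of those outside $I$. Let us
freeze the latter. Then $a_i$ and $a_{i,j}$ are constants and $\E_{T,\delta}$
is the expectation. Moreover, for almost every frozen value, $F$ is a
$\D^{3,p}$ functional of the increments inside $I$, with derivatives
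$\nabla^mF$. (This is clear for cylindrical functionals, and it follows in
general by approximation and Fubini's theorem.) So $\nabla$ is the Malliavin
derivative with respect to these increments, and
\[
\nabla^i_uM^j_s=a_{j,i}1_{\{u<s\}}+a_{i,j}1_{\{u>s\}},\qquad\nabla^2M=0.
\]
We apply the Poincar\'e inequality (Lemma \ref{poincare}) to $G=R$ and to
$G=\nabla R$, and we integrate its $p$th power over the frozen increments.
This gives $\|G-\E_{T,\delta}G\|_p\le C_p\|\nabla G\|_p$ in both cases, whence
\begin{equation}\label{three}
\|R\|_p\le\|\E_{T,\delta}R\|_p+C_p\|\E_{T,\delta}\nabla R\|_p
+C_p^2\|\nabla^3F\|_p.
\end{equation}
We use $i)$ with $p/2$ in place of $p$. Since
$\E_{T,\delta}R^j_s=\E_{T,\delta}(D^j_sF)-a_j$, the first term in
\eqref{three} is $O(\delta^{1+\alpha})$. By the symmetry
$D^i_uD^j_sF=D^j_sD^i_uF$,
\[
|\E_{T,\delta}\nabla R|^2=2\sum_{i,j}\int_I\int_{T-\delta}^s
|\E_{T,\delta}(D^j_uD^i_sF)-a_{i,j}|^2\,du\,ds.
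\]
H\"older's inequality and $i)$ then give
$\E(|\E_{T,\delta}\nabla R|^p)=O(\delta^{p-2}\delta^{2+\alpha p/2})$, so the
second term is $O(\delta^{1+\alpha/2})$. Finally, H\"older's inequality on
$I^3$ gives
\[
|\nabla^3F|\le\delta^{3(\frac12-\frac1q)}\,|D^3F|_{L^q([0,T_0]^3)},
\]
so the third term is $O(\delta^{\frac32-\frac3q})$. $\square$

\subsection{Local integration by parts}

We now prove the classical criterion in the form that we need. Besides the
chain and product rules and Morrey's embedding, we use four textbook facts
from \cite{N}.
\begin{itemize}
\item[(a)] If $V\in\D^{1,2}$ then $DV=0$ a.s.\ on $\{V=0\}$
(Proposition 1.3.16). By iteration, the same holds for the higher derivatives
of $V$.
\item[(b)] For $p>1$, the $L^p$ limit of a sequence which is bounded in
$\D^{m,p}$ belongs to $\D^{m,p}$ (Lemma 1.5.3).
\item[(c)] The operator $L=D^*D$ maps $\D^{k,\infty}$ into $\D^{k-2,\infty}$
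(Meyer's inequalities, Proposition 1.5.7).
\item[(d)] A finite measure $\nu$ on $\R^n$ is absolutely continuous if
$|\int\partial_if\,d\nu|\le C\|f\|_\infty$ for all $i$ and all
$f\in C_b^\infty(\R^n)$ (Lemma 2.1.1).
\end{itemize}

\begin{lemma}\label{local}
Let $k\ge2$, $F\in(\D^{k,\infty})^n$ and $\Gamma=\{|F-y|\le r\}$. Assume that
$\det\sigma_F>0$ a.s.\ on $\Gamma$ and that
$\E(1_\Gamma(\det\sigma_F)^{-p})<\infty$ for every $p\ge1$. Then, for every
$\rho<r$, the law of $F$ has a density on $B_\rho(y)$, and this density
belongs to $\cap_{p\ge1}W^{k-1,p}(B_\rho(y))$.
\end{lemma}

\textbf{Proof. Step 1: the weights.}
For $0\le m\le k-1$, let $\mathcal V_m$ be the space of those
$V\in\D^{m,\infty}$ which vanish a.s.\ outside $\Gamma$. We claim that if
$V\in\mathcal V_m$ then $V/\det\sigma_F$, defined as zero outside $\Gamma$, is
in $\mathcal V_m$. Indeed, $\det\sigma_F\in\D^{k-1,\infty}$. So each
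derivative of order at most $m$ of $V/(\varepsilon+\det\sigma_F)$ is a finite
sum of products of $V$ or one of its derivatives, a negative power of
$\varepsilon+\det\sigma_F$, and derivatives of $\det\sigma_F$. By (a) these
products vanish outside $\Gamma$, so they are bounded in every $L^p$ uniformly
in $\varepsilon>0$. The claim follows from (b) as $\varepsilon\to0$.

Let $V\in\mathcal V_m$ with $m\ge1$. By Cramer's rule,
$V_{i,j}=V(\sigma_F^{-1})_{i,j}$ belongs to $\mathcal V_m$. For
$f\in C_b^\infty(\R^n)$ the chain rule gives
$V\partial_if(F)=\sum_j\<D(f(F)),V_{i,j}DF^j\>$. Hence, by duality,
\[
\E(V\partial_if(F))=\E(f(F)H_i(V)),\qquad
H_i(V)=\sum_{j=1}^n\big(V_{i,j}LF^j-\<DV_{i,j},DF^j\>\big),
\]
and $H_i(V)\in\mathcal V_{m-1}$ by (a) and (c). Take a non negative
$\chi\in C_c^\infty(B_r(y))$ equal to $1$ on $U=B_\rho(y)$. Starting from
$V=\chi(F)\in\mathcal V_{k-1}$ and iterating, we obtain random variables
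$H_\beta$, with finite moments of all orders, such that
\begin{equation}\label{IBP}
\E(\chi(F)\partial_\beta f(F))=\E(f(F)H_\beta),\qquad|\beta|\le k-1.
\end{equation}

\textbf{Step 2: the density.}
Let $\mu$ be the law of $F$. By \eqref{IBP} and (d), the measure $\chi\mu$ is
absolutely continuous, so $\mu$ has a density $u$ on $U$. Put
$g_\beta(x)=(-1)^{|\beta|}\E(H_\beta\mid F=x)$. Taking $f\in C_c^\infty(U)$ in
\eqref{IBP}, we see that, in the sense of distributions on $U$,
\[
\partial_\beta u=g_\beta u,\qquad\mbox{with}\qquad
\int_U|g_\beta|^pu\,dx\le\E(|H_\beta|^p)<\infty
\quad\mbox{for every }p\ge1.
\]
In particular $u\in W^{1,1}(U)$. For $p>n$, the function $w=(1+u)^{1/p}$ lies
in $L^p(U)$ and satisfies
\[
|\partial_iw|^p\le(1+u)^{1-p}|g_i|^pu^p\le|g_i|^pu.
\]
Thus $w\in W^{1,p}(U)\subset L^\infty(U)$, and $u$ is bounded. It follows
that, for every $p\ge1$ and $|\beta|\le k-1$,
\[
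\int_U|\partial_\beta u|^pdx\le\|u\|_{L^\infty(U)}^{p-1}\,\E(|H_\beta|^p)
<\infty.\qquad\square
\]

\subsection{Proof of Theorem \ref{main}}

\textbf{Step 1: a pathwise inequality.}
Let $\delta<\min\{1,T\}$. We consider the Brownian motion
$B_t=\delta^{-1/2}(W_{T-\delta+\delta t}-W_{T-\delta})$, $t\in[0,1]$, and we
set
\begin{equation}\label{kappa}
B^*=\sup_{t\le1}|B_t|,\qquad
\kappa=\inf_{c\in\R,\ v\in\R^d,\ |v|=1}
\Big(\int_0^1(c+\<v,B_t\>)^2dt\Big)^{1/2}.
\end{equation}
The laws of $B^*$ and $\kappa$ do not depend on $\delta$. Both $B^*$ and
$\kappa^{-1}$ have finite moments of all orders, the latter by Lemma
\ref{variance}. For $s=T-\delta+\delta t$, formula \eqref{M} reads
\begin{equation}\label{M2}
M^j_s=a_j+\sqrt\delta\sum_i\big(a_{j,i}B^i_t+a_{i,j}(B^i_1-B^i_t)\big)
=c_j+\sqrt\delta\sum_i[a]_{j,i}B^i_t,
\end{equation}
where $c_j=a_j+\sqrt\delta\sum_ia_{i,j}B^i_1$ does not depend on $t$.

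We now fix the sample point. Let $\lambda_F$ be the smallest eigenvalue of
$\sigma_F$, let $\xi$ be a corresponding unit eigenvector, and put
\[
N=\Big(\sum_j\int_I\<M^j_s,\xi\>^2ds\Big)^{1/2}.
\]
Since $M=\nabla F-R$, we have $N\le\sqrt{\lambda_F}+|R|$. The first expression
in \eqref{M2} and the Cauchy--Schwarz inequality give
$(\sum_j|M^j_s-a_j|^2)^{1/2}\le3\sqrt\delta\,\overline aB^*$. So, by the
triangle inequality in $H$,
\[
\Big(\sum_j\<a_j,\xi\>^2\Big)^{1/2}\le\frac N{\sqrt\delta}
+3\sqrt\delta\,\overline aB^*.
\]
The second expression in \eqref{M2} and the definition of $\kappa$, applied
for each $j$, give
\[
\Big(\sum_{i,j}\<[a]_{j,i},\xi\>^2\Big)^{1/2}\le\frac N{\delta\kappa}.
\]
Adding these two inequalities we obtain
\begin{equation}\label{key}
\sqrt{\lambda(T,\delta)}\le(1+\kappa^{-1})\,
\frac{\sqrt{\lambda_F}+|R|}{\delta}+3\sqrt\delta\,\overline aB^*
\qquad\mbox{a.s.}
\end{equation}

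\textbf{Step 2: conclusion.}
On the event $\{\lambda_F\le\delta^4\}$, the right hand side of \eqref{key} is
at most
\[
Y_\delta=(1+\kappa^{-1})(\delta+\delta^{-1}|R|)+3\sqrt\delta\,\overline aB^*.
\]
By Lemma \ref{remainder}, $ii)$ and H\"older's inequality,
$\|Y_\delta\|_p=O(\delta^\eta)$ for every $p\ge1$. Therefore, by $iii)$ and
Markov's inequality,
\[
\P(\Gamma\cap\{\lambda_F\le\delta^4\})
\le\P(\Gamma\cap\{\lambda(T,\delta)<\lambda_*\})
+\P(Y_\delta\ge\sqrt{\lambda_*})=O(\delta^{\eta p}).
\]
As $p$ is arbitrary, $\P(\Gamma\cap\{\lambda_F\le\varepsilon\})$ tends to zero
faster than any power of $\varepsilon$. Since $\det\sigma_F\ge\lambda_F^n$,
this proves \textbf{A}. Part \textbf{B} follows from \textbf{A} and Lemma
\ref{local}. $\square$

\section{An example in dimension one}\label{sect-ex}

We check that $k-1$ cannot be replaced by $k$ in Theorem \ref{main}, even for
$F\in\D^{k,\infty,\infty}$. Let $d=n=1$, $T=T_0$ and $k\ge3$. Choose
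$h\in C^k_c(\R)$ with $|h'|\le\frac12$ and such that $h^{(k)}$ is not
absolutely continuous on any neighborhood of $0$. We set $g(x)=x+h(x)$,
$F=g(W_T)$ and $y=g(0)$.

For $1\le m\le k$, the derivative of order $m$ of $F$ is equal to
$g^{(m)}(W_T)$ on $[0,T]^m$. It is bounded, so $F\in\D^{k,\infty,\infty}$. We
take
\[
a_1=\E_{T,\delta}(g'(W_T)),\qquad a_{1,1}=\E_{T,\delta}(g''(W_T)).
\]
Then both left hand sides in $i)$ vanish, $ii)$ holds with $\gamma=0$, and
$iii)$ holds with $\lambda_*=\frac14$. If $\varphi$ is the density of $W_T$,
then $p_F$ is continuous and positive, and $g'=\varphi/(p_F\circ g)$. Suppose
that $p_F$ were of class $W^{k,1}$ near $y$. Since $g$ is a $C^k$
diffeomorphism, $g'$ would be of class $W^{k,1}$ near $0$. So $h^{(k)}$ would
be absolutely continuous near $0$, contrary to our choice.

\appendix

\section{The variance of the Brownian path}\label{app-var}

The quantity $\kappa^2$ in \eqref{kappa} is the least variance, over all
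directions, of the path of a $d$ dimensional Brownian motion $B$ on $[0,1]$.

\begin{lemma}\label{variance}
One has $\kappa>0$ a.s., and $\E(\kappa^{-p})<\infty$ for every $p\ge1$.
\end{lemma}

\textbf{Proof.}
Fix an integer $m\ge p+d$. The functions $e_l(t)=\sqrt2\cos(\pi lt)$,
$l=1,\ldots,m$, are orthonormal in $L^2[0,1]$ and orthogonal to the constants.
Integration by parts gives
\[
\int_0^1B^i_te_l(t)\,dt=-\frac{Z^i_l}{\pi l},\qquad\mbox{where}\quad
Z^i_l=\int_0^1\sqrt2\sin(\pi lt)\,dB^i_t.
\]
The sines are orthonormal too, so the vectors $Z^i=(Z^i_1,\ldots,Z^i_m)$,
$i=1,\ldots,d$, are independent standard Gaussian vectors in $\R^m$. Let
$\Delta_i$ be the distance from $Z^i$ to the span of the other $d-1$ vectors.
A unit vector $v\in\R^d$ has a coordinate of modulus at least $d^{-1/2}$, so
Bessel's inequality yields
\[
\kappa\ge\frac1{\pi m}\inf_{|v|=1}\Big|\sum_iv_iZ^i\Big|
\ge\frac1{\pi m\sqrt d}\,\min_i\Delta_i.
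\]
Conditionally on the other vectors, $\Delta_i$ is distributed as the norm of a
standard Gaussian vector in dimension $m-d+1>p$. Hence
$\E(\Delta_i^{-p})<\infty$. $\square$

\section{The Poincar\'e inequality}\label{app-poinc}

For completeness we recall the proof of the following inequality, due to
Maurey and Pisier \cite{P}.

\begin{lemma}\label{poincare}
For each $p\ge2$ there is a constant $C_p$, depending on $p$ only, with the
following property. On any Wiener space, every functional $G$ of class
$\D^{1,p}$ with values in a separable Hilbert space satisfies
\[
\|G-\E(G)\|_p\le C_p\|DG\|_p.
\]
\end{lemma}

\textbf{Proof.}
By density we may assume that $G=g(X)$, where $X$ is a standard Gaussian
vector in $\R^m$ and $g:\R^m\to\R^l$ is smooth with bounded derivatives. Then
$|DG|=|g'(X)|$. Let $Y$ be an independent copy of $X$, and put
\[
X_\theta=X\sin\theta+Y\cos\theta,\qquad Y_\theta=X\cos\theta-Y\sin\theta.
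\]
The pair $(X_\theta,Y_\theta)$ has the same law as $(X,Y)$, and
$g(X)-g(Y)=\int_0^{\pi/2}g'(X_\theta)Y_\theta\,d\theta$. By the inequalities
of Jensen and Minkowski,
\[
\|G-\E(G)\|_p\le\|g(X)-g(Y)\|_p\le\frac\pi2\,\|g'(X)Y\|_p.
\]
Let $c_p$ be the $L^p$ norm of a standard normal variable. For a deterministic
matrix $A$ with rows $A_j$, the triangle inequality in $L^{p/2}$ gives
$\|AY\|_p^2\le\sum_j\|\<A_j,Y\>\|_p^2=c_p^2|A|^2$. Conditioning on $X$, we
obtain the statement with $C_p=\pi c_p/2$. $\square$

\end{document}
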